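\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{\textbf{A short existence proof in the Rayleigh-Faber-Krahn problem for the regional fractional Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin, Kriventsov and Xiong that the Rayleigh-Faber-Krahn problem for the regional fractional Laplacian has a compactly supported minimizer. We cut a function in two across a slab, and apply to each piece the inequality that defines the optimal constant. Iterating this one estimate shows that every normalized competitor lies in a cube of fixed size, up to an error proportional to its excess energy. Existence and compact support follow together. The proof uses no Euler-Lagrange equation, pointwise estimate, or concentration-compactness argument.
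\end{abstract}

\section{Introduction}

Let $n\ge 2$ and $\sigma\in(\frac12,1)$. For a measurable set $\Omega\subset\R^n$, consider the quadratic form
\[
I_{n,\sigma,\Omega}[u]:=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\ud x\ud y,
\]
and write $\mathring H^\sigma(\R^n)$ for the completion of $C^1_c(\R^n)$ under $I_{n,\sigma,\R^n}$. On functions vanishing outside $\Omega$, the form $I_{n,\sigma,\R^n}$ defines the usual fractional Laplacian, while $I_{n,\sigma,\Omega}$ defines the regional one, which generates the censored stable process \cite{BBC}. In either case one may look for a set of given measure whose first eigenvalue is least. The two problems are quite different:
\begin{itemize}
\item The form $I_{n,\sigma,\R^n}$ does not increase under symmetric decreasing rearrangement (Almgren-Lieb \cite{AL}), so balls are optimal for the usual fractional Laplacian.
\item The form $I_{n,\sigma,\Omega}$ can increase under rearrangement, even if $\Omega$ is a ball (Li-Wang \cite{LW}). For the regional operator, the mere existence of an optimal set therefore needs another argument.
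\end{itemize}

Existence was established by Jin-Kriventsov-Xiong in the following form.

\begin{thm}[Theorem 1 in \cite{JKX}]\label{thm:main}
Let $n\ge2$ and $\sigma\in(\frac12,1)$. The infimum
\begin{equation}\label{eq:problem}
\inf\left\{\frac{I_{n,\sigma,\{u>0\}}[u]}{\|u\|^2_{L^2(\R^n)}}+|\{u>0\}|:\ u\in\mathring H^\sigma(\R^n),\ u\not\equiv0,\ u\ge0\right\}
\end{equation}
is attained by a function $u_0$ for which $\{u_0>0\}$ is bounded.
\end{thm}

The proof in \cite{JKX}, which is the only one we know of, first solves the problem in a large ball. For the resulting minimizer it derives Euler-Lagrange inequalities, a Caccioppoli inequality, a local maximum principle and, by a multi-scale iteration, a pointwise lower bound. A covering argument and a rescaling of components then bound the diameter.

The purpose of this paper is to prove Theorem \ref{thm:main} without any of these steps. Write $\|\cdot\|$ for the norm of $L^2(\R^n)$, let $H^\sigma(\R^n)=\{u\in L^2(\R^n):I_{n,\sigma,\R^n}[u]<\infty\}$, and set
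\[
\A:=\{u\in H^\sigma(\R^n):\ u\ge0,\ |\{u>0\}|<\infty\},\qquad E[u]:=I_{n,\sigma,\{u>0\}}[u].
\]
Up to scaling, \eqref{eq:problem} is the problem
\[
\Lambda:=\inf_{u\in\A_1}E[u],\qquad\mbox{where }\A_1:=\{u\in\A:\ \|u\|=1,\ |\{u>0\}|\le1\}.
\]
We deduce Theorem \ref{thm:main} from an estimate that holds for every competitor.

\begin{thm}\label{thm:tail}
Let $n\ge2$ and $\sigma\in(\frac12,1)$. There are $K,C>0$, depending only on $n$ and $\sigma$, such that every $u\in\A_1$ satisfies, after a translation,
\begin{equation}\label{eq:tail}
|\{u>0\}\setminus Q|+\int_{\R^n\setminus Q}u^2\le C\,(E[u]-\Lambda),\qquad\mbox{where }Q=[-K,K]^n.
\end{equation}
\end{thm}

Thus a minimizing sequence loses no mass at infinity, and its limit vanishes outside $Q$. The idea behind \eqref{eq:tail} is to split $u$ into a bulk $u\cos\theta$ and a tail $u\sin\theta$. By scaling, a function whose positivity set has measure $V$ has Rayleigh quotient at least $\Lambda V^{-2\sigma/n}$. Applied to the bulk, this bounds the measure that has been cut off. Applied to the tail, it bounds the $L^2$ mass that has been cut off. The cost of the cut is a superlinear expression in these two quantities, so the estimate can be iterated.

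Several ingredients come from earlier work:
\begin{itemize}
\item Cutting tails along coordinate hyperplanes and rescaling is the method of Mazzoleni-Pratelli \cite{MP} for eigenvalues of the Dirichlet Laplacian.
\item Our iteration is of De Giorgi-Stampacchia type. Its closest relative is the reduction to bounded sets in Brasco-De Philippis-Velichkov \cite{BDV}, where the measure of a tail is also decreased until it is comparable to a deficit. That argument concerns the Laplacian, and uses the optimality of the ball and a pointwise bound for the torsion function.
\item The splitting of the energy is the IMS localization formula. For its nonlocal versions, see Lieb-Yau \cite{LY} and Frank-Lieb-Seiringer \cite{FLS}. That scaling penalizes splitting is familiar from the work of Lions \cite{Lions}.
\item Lemma \ref{lem:compare} appears in \cite{JKX}, where it is derived from the Hardy inequality of Loss-Sloane \cite{LS}. We prove it directly, using the reduction to lines of \cite{LS}. Our final use of Fatou's lemma is also as in \cite{JKX}.
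\end{itemize}
For related existence results for the usual fractional Laplacian, see Parini-Salort \cite{PS}, who use concentration-compactness, and Zahl \cite{Zahl}, who uses pointwise nondegeneracy.

Section \ref{sec:ineq} compares $E$ with $I_{n,\sigma,\R^n}$ and shows that $\Lambda>0$. Section \ref{sec:cut} contains the cutting estimate. In Section \ref{sec:exist} we iterate it and prove both theorems. Section \ref{sec:discussion} comments on the scope of the method.

\section{Some preliminary inequalities}\label{sec:ineq}

Throughout, $C$ denotes positive constants depending only on $n$ and $\sigma$, and
\[
\alpha:=\frac{2\sigma}{n}\in(0,1).
\]
The only results we quote are three standard facts (see \cite[Theorems 2.4, 6.5, 7.1 and 8.2]{DPV}):
\begin{itemize}
\item[(F1)] $H^\sigma(\R^n)\subset\mathring H^\sigma(\R^n)$, and $\|u\|^2_{L^{2n/(n-2\sigma)}(\R^n)}\le C I_{n,\sigma,\R^n}[u]$ for all $u\in\mathring H^\sigma(\R^n)$.
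\item[(F2)] For any cube $Q$, a bounded sequence in $H^\sigma(\R^n)$ has a subsequence that converges in $L^2(Q)$.
\item[(F3)] Since $\sigma>\frac12$, every function in $H^\sigma(\R)$ has a continuous representative.
\end{itemize}
By (F1) and H\"older's inequality, a nonnegative $u\in\mathring H^\sigma(\R^n)$ with $|\{u>0\}|<\infty$ satisfies
\begin{equation}\label{eq:holder}
\|u\|^2\le C\,|\{u>0\}|^{\alpha}\,I_{n,\sigma,\R^n}[u].
\end{equation}
Hence the competitors in \eqref{eq:problem} with finite value are exactly the nonzero elements of $\A$.

We start with a classical Hardy inequality on an interval; see, e.g., \cite{Dyda,KMP}.

\begin{lem}\label{lem:hardy}
If $f$ is continuous on $[0,\ell]$ and $f(0)=0$, then
\[
\int_0^\ell\frac{f(s)^2}{s^{2\sigma}}\ud s\le C\,I_{1,\sigma,(0,\ell)}[f].
\]
\end{lem}

\begin{proof}
Write $\|g\|_*^2=\int_0^\ell g(s)^2s^{-2\sigma}\ud s$, so that $\|g(r\,\cdot)\|_*\le r^{\sigma-1/2}\|g\|_*$ for $0<r\le1$. For $r\in(0,\frac12)$, let $g_r(s)=f(s)-f(rs)$. Since $f(r^js)\to0$ as $j\to\infty$, we have $f(s)=\sum_{j\ge0}g_r(r^js)$. As $\sigma>\frac12$, it follows that
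\[
\|f\|_*\le\sum_{j\ge0}2^{-j(\sigma-1/2)}\|g_r\|_*=C\|g_r\|_*.
\]
Squaring, integrating over $r\in(0,\frac12)$ and substituting $t=rs$, we obtain
\[
\|f\|_*^2\le C\int_0^\ell\int_0^{s/2}\frac{(f(s)-f(t))^2}{s^{1+2\sigma}}\ud t\ud s\le C\,I_{1,\sigma,(0,\ell)}[f].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:compare}
For every $u\in\A$ we have $I_{n,\sigma,\R^n}[u]\le C\,E[u]$.
\end{lem}

\begin{proof}
First let $f\in H^\sigma(\R)$ be nonnegative with $|\{f>0\}|<\infty$. By (F3) we may take $f$ continuous. Then $\{f>0\}$ is a disjoint union of bounded open intervals $(p_i,q_i)$, and $f$ vanishes at their endpoints. Lemma \ref{lem:hardy}, applied at each endpoint, gives
\begin{align*}
I_{1,\sigma,\R}[f]-I_{1,\sigma,\{f>0\}}[f]
&=2\int_{\{f>0\}}f(s)^2\int_{\{f=0\}}\frac{\ud t}{|s-t|^{1+2\sigma}}\ud s\\
&\le\frac1\sigma\sum_i\int_{p_i}^{q_i}\left(\frac{f(s)^2}{(s-p_i)^{2\sigma}}+\frac{f(s)^2}{(q_i-s)^{2\sigma}}\right)\ud s\\
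&\le C\sum_i I_{1,\sigma,(p_i,q_i)}[f]\le C\,I_{1,\sigma,\{f>0\}}[f].
\end{align*}

Now take a Borel representative of $u\in\A$. For $\omega\in\mathbb S^{n-1}$ and $z\in\omega^\perp$, let $f_{\omega,z}(s)=u(z+s\omega)$. For any Borel set $A$, polar coordinates in $y-x$ and Fubini's theorem give
\begin{equation}\label{eq:lines}
I_{n,\sigma,A}[u]=\frac12\int_{\mathbb S^{n-1}}\int_{\omega^\perp}I_{1,\sigma,\{s:\,z+s\omega\in A\}}[f_{\omega,z}]\ud z\ud\omega.
\end{equation}
By \eqref{eq:lines} with $A=\R^n$ and Fubini's theorem, almost every $f_{\omega,z}$ belongs to $H^\sigma(\R)$ and has $|\{f_{\omega,z}>0\}|<\infty$. We conclude by integrating the one-dimensional inequality in $(\omega,z)$ and using \eqref{eq:lines} with $A=\R^n$ and $A=\{u>0\}$.
\end{proof}

\begin{cor}\label{cor:FK}
We have $0<\Lambda<\infty$, and
\begin{equation}\label{eq:FK}
\Lambda\|v\|^2\le|\{v>0\}|^{\alpha}\,E[v]\qquad\mbox{for all }v\in\A.
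\end{equation}
\end{cor}

\begin{proof}
The class $\A_1$ is not empty, and $\Lambda>0$ by \eqref{eq:holder} and Lemma \ref{lem:compare}. For $v\not\equiv0$ and $v_r(x)=v(x/r)$, we have
\begin{equation}\label{eq:scaling}
|\{v_r>0\}|=r^n|\{v>0\}|,\qquad\frac{E[v_r]}{\|v_r\|^2}=r^{-2\sigma}\frac{E[v]}{\|v\|^2}.
\end{equation}
If $r=|\{v>0\}|^{-1/n}$, then $v_r/\|v_r\|\in\A_1$, which gives \eqref{eq:FK}.
\end{proof}

\section{A cutting estimate}\label{sec:cut}

Fix $u\in\A_1$, and translate it so that
\begin{equation}\label{eq:median}
\int_{\{x_i<0\}}u^2=\int_{\{x_i>0\}}u^2=\frac12\qquad\mbox{for }i=1,\dots,n.
\end{equation}
Let $\Omega=\{u>0\}$ and $\va=E[u]-\Lambda\ge0$. For $t\ge0$, define
\[
m(t)=|\Omega\cap\{x_1>t\}|,\qquad a(t)=\int_{\{x_1>t\}}u^2.
\]
Both functions are nonincreasing and bounded by $1$.

\begin{lem}\label{lem:cut}
There is $C_1=C_1(n,\sigma)\ge1$ with the following property. If $t\ge0$, $h>0$, $0<\delta\le1$ and $m(t)\le\delta$, then
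\[
m(t+2h)+(\delta^{-\alpha}-1)\,a(t+2h)\le C_1\left(\va+\frac{a(t)}{h^{2\sigma}}+\frac{\sqrt{\delta\,a(t)}}{h^{n+2\sigma}}\right).
\]
\end{lem}

\begin{proof}
Let $\theta(x)$ be $0$ for $x_1\le t+h$, $\pi/2$ for $x_1\ge t+2h$, and the linear interpolation in between. Set
\[
v=u\cos\theta,\qquad w=u\sin\theta,
\]
so that $\|v\|^2+\|w\|^2=1$. The law of cosines and the inequality $2-2\cos s\le s^2$ give
\begin{equation}\label{eq:IMS}
(v(x)-v(y))^2+(w(x)-w(y))^2\le(u(x)-u(y))^2+u(x)u(y)(\theta(x)-\theta(y))^2.
\end{equation}

We first bound the cost of the cut,
\[
G:=\iint_{\R^n\times\R^n}\frac{u(x)u(y)(\theta(x)-\theta(y))^2}{|x-y|^{n+2\sigma}}\ud x\ud y.
\]
Let $\Pi=\{x_1>t\}$. On $\Pi\times\Pi$, we use $2u(x)u(y)\le u(x)^2+u(y)^2$ and $|\theta(x)-\theta(y)|\le\frac\pi2\min\{1,|x-y|/h\}$. If one of $x,y$ lies outside $\Pi$, then the integrand vanishes unless the other lies in $\{x_1>t+h\}$, and in that case $|x-y|>h$. Hence
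\begin{align}
G&\le C\,a(t)\int_{\R^n}\frac{\min\{1,|z|^2/h^2\}}{|z|^{n+2\sigma}}\ud z+\frac{C}{h^{n+2\sigma}}\int_\Pi u\int_{\R^n}u\nonumber\\
&\le C\left(\frac{a(t)}{h^{2\sigma}}+\frac{\sqrt{\delta\,a(t)}}{h^{n+2\sigma}}\right),\label{eq:cost}
\end{align}
since $\int_\Pi u\le\sqrt{m(t)a(t)}$ and $\int_{\R^n}u\le1$ by the Cauchy-Schwarz inequality.

Now divide \eqref{eq:IMS} by $|x-y|^{n+2\sigma}$. Integrating over $\R^n\times\R^n$ shows that $v,w\in\A$. Integrating over $\Omega\times\Omega$, and noting that $\{v>0\}$ and $\{w>0\}$ are subsets of $\Omega$, we get
\begin{equation}\label{eq:split}
E[v]+E[w]\le E[u]+G=\Lambda+\va+G.
\end{equation}
By \eqref{eq:median}, $\|v\|^2\ge\frac12$. Moreover, $0<|\{v>0\}|\le1-m(t+2h)$ and $|\{w>0\}|\le\delta$. Since $(1-s)^{-\alpha}\ge1+\alpha s$ for $0\le s<1$, inequality \eqref{eq:FK} yields
\[
E[v]\ge\Lambda\big(1+\alpha\,m(t+2h)\big)\|v\|^2,\qquad E[w]\ge\Lambda\delta^{-\alpha}\|w\|^2.
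\]
We insert these bounds in \eqref{eq:split} and subtract $\Lambda=\Lambda(\|v\|^2+\|w\|^2)$ to find
\[
\alpha\,m(t+2h)\|v\|^2+(\delta^{-\alpha}-1)\|w\|^2\le\frac{\va+G}{\Lambda}.
\]
The lemma follows from $\|v\|^2\ge\frac12$, $\|w\|^2\ge a(t+2h)$ and \eqref{eq:cost}.
\end{proof}

\section{A bound on the tails and existence}\label{sec:exist}

We apply Lemma \ref{lem:cut} on consecutive slabs whose widths form a geometric sequence.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Keep the notation of Section \ref{sec:cut}. For $k\ge0$, let
\[
L=\frac{7C_1}{1-2^{-\alpha}},\qquad\delta_k=2^{-k},\qquad h_k=L\,\delta_k^{\frac{\alpha}{2(n+2\sigma)}},\qquad t_k=2\sum_{j=0}^{k-1}h_j.
\]
Then $t_0=0$, and $t_k$ increases to a finite limit $K=K(n,\sigma)$. Consider the statement
\begin{equation}\label{eq:induction}
m(t_k)\le\delta_k\quad\mbox{and}\quad a(t_k)\le4\delta_k^{1+\alpha},
\end{equation}
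which is trivially true for $k=0$. We claim that if \eqref{eq:induction} holds for some $k$ with $\delta_k\ge L\va$, then it holds for $k+1$.

Since $L\ge1$ and $2\sigma>1$, both $h_k^{-2\sigma}$ and $h_k^{-n-2\sigma}$ are at most $L^{-1}\delta_k^{-\alpha/2}$. So Lemma \ref{lem:cut} gives
\begin{align*}
m(t_{k+1})+(\delta_k^{-\alpha}-1)\,a(t_{k+1})
&\le\frac{C_1}{L}\left(\delta_k+\delta_k^{-\alpha/2}\big(4\delta_k^{1+\alpha}+2\delta_k^{1+\alpha/2}\big)\right)\\
&\le\frac{7C_1}{L}\,\delta_k=(1-2^{-\alpha})\,\delta_k.
\end{align*}
As $\alpha<1$, this implies $m(t_{k+1})\le\delta_k/2=\delta_{k+1}$. If $k\ge1$, then $\delta_k^{-\alpha}-1\ge(1-2^{-\alpha})\delta_k^{-\alpha}$, so it also implies
\[
a(t_{k+1})\le\delta_k^{1+\alpha}\le4\delta_{k+1}^{1+\alpha}.
\]
If $k=0$, the last display holds simply because $a\le1$. This proves the claim.

If $\va>0$, it follows that \eqref{eq:induction} holds for the first $k$ with $\delta_k<L\va$. If $\va=0$, it holds for all $k$. In both cases, the monotonicity of $m$ and $a$ gives
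\[
m(K)+a(K)\le5L\va.
\]
By \eqref{eq:median}, the same argument applies with any of $\pm x_1,\dots,\pm x_n$ in place of $x_1$. Adding these $2n$ estimates gives \eqref{eq:tail} with $C=10nL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u_j\in\A_1$ with $E[u_j]\to\Lambda$, translated so that \eqref{eq:tail} holds. Then $u_j\to0$ in $L^2(\R^n\setminus Q)$. By Lemma \ref{lem:compare} and (F2), a subsequence converges in $L^2(Q)$. We may therefore assume that $u_j\to u$ in $L^2(\R^n)$ and almost everywhere, where $u\ge0$, $\|u\|=1$, and $u=0$ outside $Q$.

At almost every point where $u>0$, we have $u_j>0$ for all large $j$. Hence Fatou's lemma gives
\[
|\{u>0\}|\le1,\qquad I_{n,\sigma,\R^n}[u]\le C\Lambda,\qquad E[u]\le\Lambda.
\]
Thus $u\in\A_1$ and $E[u]=\Lambda$.

It remains to rescale. Let $V_0=(\alpha\Lambda)^{1/(1+\alpha)}$, the unique minimum point of $V\mapsto\Lambda V^{-\alpha}+V$ on $(0,\infty)$. For any nonzero $v\in\A$, inequality \eqref{eq:FK} gives, with $V=|\{v>0\}|$,
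\begin{equation}\label{eq:lower}
\frac{E[v]}{\|v\|^2}+|\{v>0\}|\ge\Lambda V^{-\alpha}+V\ge\Lambda V_0^{-\alpha}+V_0.
\end{equation}
On the other hand, by \eqref{eq:scaling}, the function $u_0(x)=u(V_0^{-1/n}x)$ satisfies $E[u_0]/\|u_0\|^2=\Lambda V_0^{-\alpha}$ and $|\{u_0>0\}|\le V_0$. So $u_0$ attains \eqref{eq:problem}, and $\{u_0>0\}$ is contained in the cube $V_0^{1/n}Q$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

The proof gives a diameter bound for \emph{every} minimizer of \eqref{eq:problem}. Indeed, a minimizer gives equality throughout \eqref{eq:lower}, so after dilation and normalization it is an element of $\A_1$ with energy $\Lambda$. By Theorem \ref{thm:tail}, the minimizer vanishes almost everywhere outside a translate of $V_0^{1/n}Q$. The proof also shows that every minimizing sequence for $\Lambda$ is relatively compact in $L^2(\R^n)$ up to translations.

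The dependence of the form on the domain causes no difficulty in Lemma \ref{lem:cut}, because both pieces vanish outside $\Omega$ and $I_{n,\sigma,A}[v]$ can only decrease when $A$ shrinks. We never compare $u$ with a function having a larger positivity set, which is the obstacle to regularity identified in \cite{JKX}. The questions raised there, in particular whether some minimizer is continuous and whether minimizers are radial, are not settled by the present argument.

\end{document}
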